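\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{introrem}{Remark}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{se}[prop]{}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The Accola--Maclachlan bound]{What is the Accola--Maclachlan bound\\ in odd characteristic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
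\noindent Let $\mu(g,p)$ be the largest number of automorphisms of a curve of genus $g\geq2$ in characteristic $p$. Accola and Maclachlan showed that $\mu(g,0)\geq 8(g+1)$, with equality for infinitely many $g$. In 2004, Oort asked whether a polynomial in $g$ with these two properties exists in characteristic $p>0$, and whether it is again $8(g+1)$.

We prove that for every odd $p$ the polynomial exists and is equal to $8g$. In fact, for infinitely many $g$, Wiman's curve $y^2=x(x^{2g}-1)$ is the only curve of genus $g$ with more than $8(g-1)$ automorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

The maximal symmetry of a complex curve of genus $g\geq 2$ lies between two linear bounds. From above there is Hurwitz's $84(g-1)$. From below there is the theorem of Accola \cite{Ac} and Maclachlan \cite{Ma}: every genus carries a curve with at least $8(g+1)$ automorphisms, and in infinitely many genera no curve has more. In positive characteristic, wild ramification changes the upper bound into one of order $g^4$ (Stichtenoth \cite{St}). Here we determine what becomes of the lower bound.

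To state the problem, let $k$ be an algebraically closed field of characteristic $p$. Curves are smooth, projective and connected. Let $\mu(g,p)$ be the maximum of $|\Aut X|$ over all curves $X/k$ of genus $g$. Oort \cite[Question 9.3]{Oo} asked whether, for a given prime $p$, there is a polynomial $M_p$ with rational coefficients such that
$$\mu(g,p)\geq M_p(g)\ \text{ for all } g\geq2,\qquad \mu(g,p)=M_p(g)\ \text{ for infinitely many } g,$$
and whether $M_p(g)=8(g+1)$. There is at most one such polynomial.

Two families are at hand when $p$ is odd. If $p\nmid g+1$, the branch locus of $y^2=x^{2g+2}-1$ is stable under a dihedral group of order $4g+4$, so this curve has at least $8(g+1)$ automorphisms. If $p\nmid g$, then for the same reason \emph{Wiman's curve}
$$W_g\colon\ y^2=x(x^{2g}-1)$$
has at least $8g$. Hence $\mu(g,p)\geq 8g$ for all $g\geq 2$. When $p$ divides $g+1$ the first curve degenerates. Does a wild action take its place?

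\begin{introthm}\label{A}
Let $p$ be an odd prime. Then $\mu(g,p)\geq 8g$ for all $g\geq2$, and equality holds for infinitely many $g$. Thus $M_p$ exists, and $M_p(g)=8g$.
\end{introthm}

\begin{introthm}\label{B}
Let $p$ be an odd prime. There are $\gg_p x/(\log x)^4$ genera $g\leq x$ for which $W_g$ is, up to isomorphism, the only curve of genus $g$ over $k$ with more than $8(g-1)$ automorphisms, and $|\Aut W_g|=8g$.
\end{introthm}

We know of no earlier answer to Oort's question for any $p>0$. Tame actions lift to characteristic zero, but this says nothing about the wild ones. The general structure theorems for those, such as \cite{St} and \cite{GK}, concern groups of order at least quadratic in $g$. In the linear range there are results for groups of a prescribed shape. The closest to ours is due to Dionigi, Giulietti and Timpanella \cite{DGT}, who treat groups with a cyclic subgroup of index two and characterise the hyperelliptic curve with such a group of order $8g$. For characterisations of the two families over $\mathbf C$, see Kulkarni \cite{Ku}.

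The proof starts as in \cite{Ac} and \cite{Ma}, by taking for $g-1$ a small multiple of a large prime $\ell$ (see also Belolipetsky and Jones \cite{BJ}). This makes the Sylow subgroups of a group $G$ of automorphisms almost cyclic away from $p$. As in the work of Giulietti and Korchm\'aros on even genus \cite{GK}, one can then use the list of simple groups of small $2$-rank. The main difficulty is that $G$ may have a normal $p$-subgroup of arbitrary size and structure, with unknown ramification. We do not determine this subgroup. We compute the lengths of the short orbits up to powers of $p$, and combine them with congruences for the wild part of the different. In all but a few cases, this produces a common divisor of some $p^a-1$ with $g$, $g+1$ or $g+3$, and such divisors can be sieved out beforehand. The remaining cases are excluded by further congruences and by lower bounds on the ramification.

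Section \ref{prel} sets up these tools, and Section \ref{ell} shows that $\ell$ does not divide $|G|$. Wiman's curve appears in Section \ref{three}. Sections \ref{two} and \ref{cases} deal with covers that have at most two branch points.

\begin{introrem}
The proof depends on the classification of finite simple groups, through \ref{list}. It does not apply to $p=2$, where Oort's question remains open.
\end{introrem}

\section{Ramification and Sylow groups in an admissible genus}\label{prel}

Throughout, $p$ is an odd prime. We write $n_{p'}$ for the prime-to-$p$ part of an integer $n$. For a finite group, $O_t$ denotes the largest normal $t$-subgroup, $F$ the Fitting subgroup and $\Phi$ the Frattini subgroup. The \emph{layer} is the product of the subnormal quasisimple subgroups. Recall that an element which centralises both $F$ and the layer lies in $F$.

\begin{se}
Let $X$ have genus $g\geq2$, and let $G\subseteq\Aut X$. The stabiliser $B$ of a point is \emph{of inertia type}: $B=Q\rtimes C$, with $Q$ a $p$-group and $C$ cyclic of order prime to $p$. The action on the tangent space is a character $\theta\colon B\to k^*$ with kernel $Q$. With $B_{(i)}$ the lower ramification groups, put
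$$q=|Q|,\quad E=|C|,\quad N=[G:B],\quad s=\sum_{i\geq1}\big(|B_{(i)}|-1\big),\quad \delta=\frac{s-1}{|B|}.$$
The different exponent is $|B|-1+s$. If $q=1$, then $s=0$ and $\delta=-1/|B|$. If $q>1$, the point is \emph{wild} and $\delta>0$.
\end{se}

\begin{lem}\label{local}
The integer $s$ is divisible by $E$ and by $p-1$. At a wild point, moreover:
\begin{enumerate}
\item[\textup{(i)}] $p\nmid s$, and $s/|B|\geq 1/(E+1)$;
\item[\textup{(ii)}] if $\gcd(E,p^a-1)\leq n$ whenever $1<p^a\leq q$, then $s/|B|\geq (p-1)/(pn)$;
\item[\textup{(iii)}] if $Q'$ is normal in $B$ and of index $p$ in $Q$, and $C$ acts on $Q/Q'$ by a character of order $n$, then
$$\delta\geq\frac{p-1}{pn}+\frac1{pE}-\frac2{|B|}\geq\frac{p-1}{pn}-\frac1{|B|}.$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $s=\sum_{i\geq1} i(|B_{(i)}|-|B_{(i+1)}|)$, a multiple of $p-1$. For $i\geq1$, the quotient $B_{(i)}/B_{(i+1)}$ embeds in $(k,+)$, and $C$ acts on it by $\theta^{\pm i}$ \cite[IV, \S2]{Se}. If its order is $p^a$, it follows that $E\mid i(p^a-1)$. Hence $E\mid s$. Under the hypothesis of (ii), every jump $i\geq1$ is at least $E/n$, so $s\geq(q-1)E/n$, which proves (ii).

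Modulo $p$, the number $-s$ is congruent to the last jump. This is the jump of an Artin--Schreier extension, so it is prime to $p$. From $q\leq s+1$ and $E\leq s$ we get $qE\leq s(E+1)$. This proves (i).

For (iii), transitivity of the different gives $s=s(Q')+|Q'|\,s(B/Q')$. Here $s(Q')\geq q/p-1$, and $s(B/Q')=(p-1)i$ for a jump $i$ with $E\mid ni$. Substitution gives the result.
\end{proof}

\begin{se}\label{hurwitz}
Let $h$ be the genus of $X/G$. The Hurwitz formula reads
$$\chi:=\frac{2g-2}{|G|}=2h-2+\sum_j(1+\delta_j),$$
with one term for each branch point. If $h\geq1$, then $\chi\geq1/2$. Suppose that $|G|>8(g-1)$, that is, $\chi<1/4$. Then $h=0$, and the formula leaves three possibilities:
\begin{enumerate}
\item[(I)] all branch points are tame, and there are at least three;
\item[(II)] there are three branch points, one wild, and two tame with indices $(2,2)$ or $(2,3)$;
\item[(III)] there are at most two branch points, and at least one is wild.
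\end{enumerate}
\end{se}

We now choose the genera in which these will be examined.

\begin{df}\label{adm}
Put $\kappa=1$ if $p=3$, and $\kappa=2$ if $p\geq5$. A genus $g$ is \emph{admissible} if $g=\kappa\ell+1$ for a prime $\ell$, and
\begin{enumerate}
\item[(A1)] $g\equiv-1\pmod p$;
\item[(A2)] $\ell\equiv37\pmod{40}$ if $p=3$, \ $\ell\equiv7\pmod{16}$ if $p=5$, \ $\ell\equiv11\pmod{200}$ if $p\geq7$;
\item[(A3)] $\ell\equiv2$ modulo those of $7,9,11,13,17,19,23$ that are prime to $p$;
\item[(A4)] if $1<p^a\leq g^5$, then no prime $t\geq5$ divides both $p^a-1$ and $(g-1)g(g+1)(g+3)$.
\end{enumerate}
\end{df}

\begin{se}\label{gcd}
Taking the powers of $2$ and $3$ into account, we find for admissible $g$ and $1<p^a\leq g^5$:
\begin{itemize}
\item if $p=3$, then $\gcd(g,p^a-1)=2$ and $\gcd(g+1,p^a-1)=1$;
\item if $p\geq5$, then $\gcd(g,p^a-1)=1$ and $\gcd(g+3,p^a-1)=2$, while $\gcd(g+1,p^a-1)$ divides $48$ for $p=5$ and divides $24$ for $p\geq7$.
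\end{itemize}
\end{se}

\begin{prop}\label{sieve}
There are $\gg_p x/(\log x)^4$ admissible genera $g\leq x$.
\end{prop}

\begin{proof}
Conditions (A1)--(A3) put $\ell$ in one invertible residue class to a fixed modulus. For $\ell$ in this class, $f=g(g+1)(g+3)$ is divisible by no prime $t\neq p$ with $5\leq t\leq23$. For a prime $t>23$ other than $p$, the condition $t\mid f$ singles out three invertible classes of $\ell$ modulo $t$. We apply the fundamental lemma of sieve theory in dimension three, with the level of distribution supplied by the Bombieri--Vinogradov theorem \cite[Lemma 6.3, Theorem 17.1]{IK}. It gives $\eta>0$ and $\gg_p x/(\log x)^4$ primes $\ell$ in our class, with $g\leq x$, for which $f$ has no prime factor $t\neq p$ with $5\leq t\leq x^\eta$.

The numbers $p^a-1$ with $1<p^a\leq x^5$ have $O((\log x)^2)$ prime factors in total, and $p$ is not among them. Discard $g$ if $\ell$ is one of these primes, or if $f$ is divisible by one of them that exceeds $x^\eta$. This removes $O(x^{1-\eta}(\log x)^2)$ values, and the others satisfy (A4).
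\end{proof}

\begin{se}[Standing assumptions]\label{standing}
From here to the end of Section \ref{cases}, $g$ is admissible and sufficiently large, $X$ has genus $g$, and $G\subseteq\Aut X$ satisfies $\chi<1/4$. In particular $|G|$ is large, and $o(1)$ refers to $g\to\infty$. By \cite{St}, either $|\Aut X|<16g^4$, or $X$ is a Hermitian curve, of genus $r(r-1)/2$ with $r^3(r^2-1)(r^3+1)$ automorphisms. Hence $|G|\leq g^5$.
\end{se}

For a finite group $\Gamma$, let $\iota(\Gamma)$ be the least index of a cyclic subgroup in a Sylow $2$-subgroup. This does not increase on passing to a subgroup or a quotient. If $\Delta$ is normal in $\Gamma$, then $\iota(\Gamma)\geq\iota(\Delta)\iota(\Gamma/\Delta)$. A non-abelian simple group has $2$-rank at least two, hence $\iota\geq2$.

\begin{lem}\label{sylow}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] A Sylow $\ell$-subgroup of $G$ acts freely on $X$, and has order at most $\ell$.
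\item[\textup{(ii)}] For an odd prime $t\neq\ell$, a Sylow $t$-subgroup fixes a point. It is cyclic if $t\neq p$.
\item[\textup{(iii)}] $\iota(G)\leq2\kappa$. Every $2$-group that is a subquotient of $G$ is generated by $\kappa+1$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
If an element of order $\ell$ has $f$ fixed points and quotient genus $h$, then $2\kappa\ell=\ell(2h-2)+f(\ell-1)$. So $\ell\mid f$ and $f(\ell-1)\leq6\ell$, whence $f=0$. The order of a group that acts freely divides $g-1$. This proves (i).

By the Hurwitz formula, the greatest common divisor of the lengths of the $G$-orbits divides $2g-2=2\kappa\ell$. Hence a Sylow $t$-subgroup has an orbit whose length divides $2\kappa\ell$. Tame stabilisers are cyclic, and (ii) and (iii) follow.
\end{proof}

\begin{se}\label{list}
By (iii), a non-abelian simple subquotient of $G$ has $2$-rank at most $\kappa+1\leq3$. The non-abelian simple groups of $2$-rank two are \cite{ABG}
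$$\PSL_2(r),\ \PSL_3(r),\ \PSU_3(r)\ \ (r\text{ odd}),\quad \PSU_3(4),\ \mathrm{Alt}_7,\ M_{11}.$$
By the classification (see \cite[\S\S3.3, 4.10, 5.2, 5.6]{GLS} for the ranks), those of $2$-rank three are
$$G_2(r),\ {}^3D_4(r)\ \ (r\text{ odd}),\quad {}^2G_2(r)\ \ (r=3^{2a+1}\geq27),$$
$$\PSL_2(8),\ \mathrm{Sz}(8),\ \PSU_3(8),\ M_{12},\ J_1,\ O'N.$$
For properties of individual groups we refer to \cite{Atlas}. Since a product of two non-abelian simple groups has $2$-rank at least four, the layer of any quotient of $G$ is trivial or quasisimple.
\end{se}

\section{Automorphisms of order $\ell$}\label{ell}

\begin{prop}\label{noell}
The prime $\ell$ does not divide $|G|$.
\end{prop}

\begin{proof}
Let $L\subseteq G$ have order $\ell$. By Lemma \ref{sylow}(i), all $G$-orbits have length divisible by $\ell$.

Suppose first that $L$ is not normal, so that $O_\ell(G)=1$. For an odd prime $t\neq\ell$, the group $O_t(G)$ fixes a point, hence at least $\ell$ points. If $w$ is its order, then $4\ell\geq-2w+\ell(w-1)$, so $w\leq5$. The group $O_2(G)$ has three generators, so it has no automorphism of order $\ell$. Thus $L$ centralises $F(G)$, and therefore acts non-trivially on the simple quotient $S$ of the layer. For the groups in \ref{list}, $|\Out S|=O(\log|S|)=O(\log g)$. Hence $\ell$ divides $|S|$, and $S$ is of Lie type in odd characteristic.

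If this characteristic is $p$, the order formulas show that $\ell\mid p^a-1$ for some $1<p^a\leq|S|$, against (A4). So it is a prime $t\neq p$. The Sylow $t$-subgroups are then cyclic, which forces $S=\PSL_2(t)$, with $t\geq\ell-1$. Take a subgroup $U$ of order $t$ in the layer. Its normaliser induces at least $(t-1)/2$ automorphisms on it. If $t=\ell$, then $N_G(U)/U$ acts faithfully on the curve $X/U$ of genus $\kappa+1$, so has bounded order, a contradiction. If $t\neq\ell$, then $U$ fixes a point. It also fixes the translates of that point under $N_G(U)$, and acts on their tangent spaces by at least $(t-1)/2$ different characters. Hence $4\ell\geq-2t+(t-1)^2/2$, again a contradiction.

So $L$ is normal, and $G/L$ acts faithfully on $Y=X/L$, of genus $\kappa+1$. Write $Z=C_G(L)=L\times Z'$. The group $G/Z$ is cyclic, of order $n\mid\ell-1$. Point stabilisers in $Z$ lie in $Z'$, so $X/Z'\to X/Z$ is \'etale of degree $\ell$, and $X/Z$ has positive genus. By \ref{hurwitz}, $|Z'|\leq4\kappa$. Since $|G|>8\kappa\ell$, we get $n\geq3$.

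Let $p\geq5$. Then $\ell\not\equiv1$ modulo $3$, $4$, $7$ and $p$, so $n$ has a prime factor $t\notin\{2,3,7,p\}$. An automorphism of $Y$ of order $t$ would give $4=t(2h-2)+f(t-1)$, where $f\neq1$ because a tame cyclic cover cannot have exactly one branch point. There is no such solution.

Let $p=3$. By Igusa \cite[\S8]{Ig}, the automorphism group of a curve of genus two in characteristic three has order at most $8$, or is dihedral of order $12$, or is $\Z/10$ or $\GL_2(3)$. The only subgroups of order greater than $8$ in these with a cyclic quotient of order at least $3$ are $\Z/10$ and $\SL_2(3)$. If $G/L=\Z/10$, then $5\mid n$, against (A2). If $G/L=\SL_2(3)$, then $|Z'|=8$, against $|Z'|\leq4$.
\end{proof}

In particular, the greatest common divisor of the orbit lengths divides $2\kappa$.

\section{Actions with at least three branch points}\label{three}

\begin{lem}\label{transfer}
Suppose that there are exactly three branch points, and that two of them are tame with indices $2$ and $3$. Let $B$ be a stabiliser above the third, $N=[G:B]$, and $K$ the kernel of the action of $G$ on $G/B$. Then $N$ divides $24$, and $|K|_{p'}$ divides $6N$.
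\end{lem}

\begin{proof}
The number $\gcd(N,|G|/6)$ divides $4$, and $N$ divides $|G|$. So $N\mid24$.

The character $\theta$ is faithful on $K/O_p(K)$. Hence $G$ acts on this cyclic group through an abelian quotient in which $B$ has trivial image. That quotient defines a tame cover of $\PP^1$ branched in at most two points, with coprime indices, so it is trivial. Thus $\theta|_K$ is $G$-invariant, and $\det\mathrm{Ind}_B^G\theta$ restricts to $\theta^N$ on $K$. Now any character $G\to k^*$ defines a tame cyclic cover of $\PP^1$, whose group is generated by the inertia groups at any two of the three points. Its order therefore divides $6$. Hence $\theta^{6N}$ is trivial on $K$.
\end{proof}

\begin{prop}\label{tame}
In case \textup{(I)}, $X\cong W_g$ and $|G|=8g$.
\end{prop}

\begin{proof}
The order of $G$ divides $2\kappa$ times the least common multiple of the ramification indices. Apart from $(2,3,e)$ and $(2,4,e)$, only finitely many tame signatures have $0<\chi<1/4$, and these give bounded $|G|$. So does $(2,3,e)$, by Lemma \ref{transfer}. Hence the signature is $(2,4,e)$. Let $C$ be a stabiliser of order $e$, and $N=[G:C]$. Then
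$$N(e-4)=8(g-1),\quad\text{so}\quad N\mid8\kappa.$$
If $N=1$, then $G$ is cyclic and generated by elements of orders $2$ and $4$, which is absurd. If $N=4$, then $e=2g+2$ is divisible by $p$, so the action is not tame.

Suppose that $N=8$, $e=g+3$, or that $N=16$, $e=\ell+4$. In both cases $7\nmid e$, by (A3) or, if $p=7$, by tameness. In the first case $3\nmid e$ and $4\nmid e$, and in the second $e$ is odd. Let $D$ be the odd part of $C$. Then $G$ is the product of $D$ and a Sylow $2$-subgroup. A product of two nilpotent groups is solvable, by the Kegel--Wielandt theorem \cite[VI.4.3]{Hu}. Write $F(G)=O\times T$, with $T=O_2(G)$ and $O\subseteq D$. An element of $D$ that acts trivially on $T/\Phi(T)$ centralises $F(G)$, and so lies in $O$. Hence $D/O$ embeds in $\GL_3(2)$, and has order $1$ or $3$. It follows that $\bar e=e/|O|$ is at most $2$ if $N=8$, and at most $3$ if $N=16$. But $X/O\to X/G$ has degree $N\bar e$ and indices $(2,4,\bar e)$, so
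$$2g(X/O)-2=N(\bar e-4)/4\leq-4,$$
a contradiction.

We are left with $N=2$, $e=4g$ and $|G|=8g$. The double cover $X/C\to X/G$ is unramified at the third branch point, hence ramified at the other two. So $X\to X/C$ is a cyclic cover of $\PP^1$ with indices $(2,4g,4g)$. The involution in $C$ has $2g+2$ fixed points, so it is hyperelliptic. On the quotient line, a generator of $C$ acts as $x\mapsto\zeta x$ with $\zeta$ of order $2g$. The branch locus consists of $0$, $\infty$ and one free orbit. After scaling $x$, the curve is $W_g$.
\end{proof}

\begin{prop}\label{caseII}
Case \textup{(II)} does not occur.
\end{prop}

\begin{proof}
The letters $B,C,N,E,q,s,\delta$ refer to the wild point.

Let the tame indices be $(2,2)$. Then $\chi=\delta$, that is, $2\kappa\ell=N(s-1)$. Since $s$ is even and $\ell\nmid N$, we have $N=2\kappa$ and $s=\ell+1$. For $p\geq5$, (A1) gives $p\mid s$, against Lemma \ref{local}(i). For $p=3$ we have $s=g$, so $E\mid g$. By \ref{gcd}, Lemma \ref{local}(ii) applies with $n=2$, and $\chi\geq1/3-o(1)$. This contradicts $\chi<1/4$.

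Let the tame indices be $(2,3)$, so that $p\geq5$ and $N\mid24$. Now $\chi=\delta+1/6$, which can be written as
$$\frac{24\ell}N+6=6s+qE.$$
If $N=4$, this gives $p\mid s$, so $N\neq4$. In all cases, $E$ divides $24\ell/N+6$.

Let $t\geq5$ be a prime factor of $E$; then $t\mid4\ell+N$. By Lemma \ref{transfer}, the Sylow $t$-subgroup of $C$ acts faithfully on $N$ points. It fixes one of them, so its order is less than $N$. If $t\geq7$, then (A3) gives $t\mid 8+N$ with $N\in\{8,12,24\}$, which is false. If $t=5$, then (A2) gives $5\mid4+N$, so $N=6$ and $25\nmid E$. For the powers of $2$ and $3$ we use $\ell\equiv11\pmod{12}$, and for $N=1$ we use Lemma \ref{transfer}. The outcome is:
$$\begin{array}{c|ccccccc}
N&1&2&3&6&8&12&24\\ \hline
E\text{ divides}&6&6&2&10&3&4&1
\end{array}$$
Hence $E\leq10$, and Lemma \ref{local}(i) gives $\chi\geq1/6+1/11-o(1)>1/4$.
\end{proof}

\section{Wild covers of the multiplicative group}\label{two}

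\begin{se}\label{setup}
We now assume that we are in case (III). Choose two points of $X/G$ that include the branch points, and attach subscripts $1,2$ to the data above them. Then
\begin{equation}\label{RH}
\chi=\delta_1+\delta_2,\qquad 2\kappa\ell=N_1(s_1-1)+N_2(s_2-1),\qquad \gcd(N_1,N_2)\mid2\kappa.
\end{equation}
We may assume that $p\nmid N_1$, so that $Q_1\neq1$ is a Sylow $p$-subgroup of $G$. Since $E_j\mid s_j$, the number $N_js_j$ is divisible by $|G|_{p'}$. Hence
\begin{equation}\label{cong}
2g-2\equiv-N_1-N_2\pmod{|G|_{p'}}.
\end{equation}
For $p=3$ we have $2g-2\equiv-1$ and $s_1\not\equiv0$ modulo $3$, so \eqref{RH} also gives:
\begin{equation}\label{mod3}
\text{if } p=3 \text{ and } 3\mid N_2, \text{ then } N_1\not\equiv1\pmod3.
\end{equation}

Let $G^0$ be the subgroup generated by the $p$-elements, and $m=[G:G^0]$. The cover $X/G^0\to X/G$ is tame with at most two branch points, so it is cyclic and totally ramified at both chosen points. Hence $G=G^0C_j$, and $G^0$ is transitive on both orbits. Put
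$$\bar G=G/O_p(G),\qquad H=G^0/O_p(G),$$
and let $I_j$ be the image of $B_j\cap G^0$ in $H$. These groups are of inertia type, $I_1$ contains a Sylow $p$-subgroup of $H$, and
\begin{equation}\label{index}
N_1=[H:I_1],\qquad N_2=[H:I_2]\cdot(\text{a power of }p),\qquad E_j=m\,|I_j|_{p'}.
\end{equation}
\end{se}

The aim of this section is to determine $H$.

\begin{lem}\label{nofix}
We have $N_1>1$, and hence $H\neq1$.
\end{lem}

\begin{proof}
If $N_1=1$, then $G^0=Q_1$ and $N_2$ is a power of $p$. Reducing \eqref{RH} modulo $p-1$ gives $p-1\mid2g$, so $p=3$ by \ref{gcd}. Now \eqref{mod3} gives $N_2=1$. Thus $B_1=B_2=G$, and $E_1=E_2$ divides $s_1+s_2=2g$. By \ref{gcd}, Lemma \ref{local}(ii) applies at both points with $n=4$. We get $\chi\geq1/3-o(1)$, a contradiction.
\end{proof}

\begin{lem}\label{noquot}
The group $G$ has no quotient of order $p$. Hence $H$ maps trivially to every abelian quotient of $\bar G$.
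\end{lem}

\begin{proof}
The group $B_1$ would map onto such a quotient. Lemma \ref{local}(iii) with $n=1$ then gives
$$\delta_1\geq1-1/p-1/|B_1|\geq1/3.$$
So $\delta_2<-1/12$, which means that $B_2$ is tame of order $e\leq11$. Since $N_1$ divides $eN_2$, it divides $2\kappa e$. Hence $|B_1|$ is large, and $\chi\geq1-1/p-1/e-o(1)$. This forces $e=1$ if $p\geq5$, and $e\leq2$ if $p=3$. In both cases $N_1\mid4$, and for $p=3$ the value $4$ is excluded by \eqref{mod3}. Thus $N_1<p$, and $G^0$ acts trivially on the first orbit. As it is also transitive, $N_1=1$, against Lemma \ref{nofix}.
\end{proof}

\begin{lem}\label{simple}
A non-abelian composition factor $S$ of $G$ is isomorphic to $\PSL_2(r)$, where $r$ is a power of $p$, or $r=5$, or $p\geq5$ and $r\in\{7,8\}$.
\end{lem}

\begin{proof}
The groups $B_1,B_2$ induce subgroups $S_1,S_2$ of $S$, of inertia type, whose indices divide $N_1,N_2$. So $S_1$ contains a Sylow $p$-subgroup of $S$, and
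\begin{equation}\label{lcm}
|S|\ \text{ divides }\ 2\kappa\lcm(|S_1|,|S_2|).
\end{equation}
We go through the list in \ref{list}. If $p=3$, then $S$ has $2$-rank two. If $p\geq5$, then its Sylow $3$-subgroups are cyclic. Either condition excludes $G_2(r)$, ${}^3D_4(r)$, ${}^2G_2(r)$, $\PSU_3(8)$, $M_{12}$ and $O'N$. The groups $\PSU_3(4)$ and $\mathrm{Sz}(8)$ have $\iota=16$. No proper subgroup of $J_1$ has order divisible by two of the primes $7,11,19$, so $J_1$ violates \eqref{lcm}. For $\mathrm{Alt}_7$ and $M_{11}$ we must have $p=3$. Then $S_1$ lies in a Sylow normaliser, which is a $\{2,3\}$-group. So $S_2$ has an element of order $35$, respectively $55$, and there is none.

Let $S=\PSL_3(r)$, $\epsilon=1$, or $S=\PSU_3(r)$, $\epsilon=-1$, with $r$ odd. The unipotent subgroups are not cyclic, so $r$ is a power of $p$, and $S_1$ lies in a Borel subgroup. Put $w=(r^2+\epsilon r+1)/\gcd(3,r-\epsilon)$, so that $|S|_{p'}=w(r-\epsilon)(r^2-1)$. The odd number $w>1$ is prime to the orders of the proper parabolic subgroups, so it divides $|S_2|$. The normaliser of a non-trivial $p$-subgroup lies in such a parabolic subgroup. Hence $O_p(S_2)=1$, and $S_2$ is cyclic. A cyclic subgroup of order $w$ is its own centraliser, so $|S_2|=w$. The cyclic group $S_1/O_p(S_1)$ has order at most $r-1$ if $\epsilon=1$, and at most $r^2-1$ if $\epsilon=-1$. Now \eqref{lcm} gives $r^2-1\leq2\kappa$ or $r+1\leq2\kappa$. Both are false, since $p+1>2\kappa$.

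Finally, let $S=\PSL_2(r)$, with $r$ odd and prime to $p$. Then $r$ is prime, by Lemma \ref{sylow}(ii). By Dickson's list of subgroups \cite[II.8.27]{Hu}, the $S_j$ are cyclic or dihedral of order at most $r+1$, and one of them has order $r$. So \eqref{lcm} gives $r\leq4\kappa+1$. The remaining group $\PSL_2(8)$ has $2$-rank three, and so requires $p\geq5$.
\end{proof}

\begin{prop}\label{structure}
One of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $H$ is $\SL_2(r)$ or $\PSL_2(r)$, with $r$ a power of $p$, and $m$ is even if $r=3$;
\item[\textup{(b)}] $p=3$, and $H$ is $\SL_2(5)$ or $\PSL_2(5)$;
\item[\textup{(c)}] $p=7$, and $H=\PSL_2(8)$;
\item[\textup{(d)}] $p=7$, $H=(\Z/2)^3\rtimes\Z/7$ is non-abelian, and $3\mid m$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F=F(\bar G)=O\times T$, with $T=O_2(\bar G)$. The group $O$ has order prime to $2p$, and is cyclic by Lemma \ref{sylow}(ii). By Lemma \ref{noquot}, $H$ centralises $O$.

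Suppose that the layer of $\bar G$ is non-trivial, with simple quotient $S$. Then $\iota(\bar G/T)\geq2$, so $\iota(T)\leq\kappa$. Thus $T$ is cyclic if $p=3$, and has two generators if $p\geq5$. In both cases $T$ has no automorphism of order $p$, so $H$ centralises $F$. By Lemma \ref{simple}, $S=\PSL_2(r)$. As $\Out S$ is abelian, $H$ induces inner automorphisms on $S$. The kernel of $H\to S$ centralises the layer and $F$, so it lies in $F$. It is therefore central in $H$, and of order prime to $p$. The image is a non-trivial normal subgroup, so it is $S$. Since $H$ is generated by $p$-elements, it is perfect, and $p$ divides $|S|$. The Schur multiplier of $S$ has order $2$, except that it has order $6$ for $r=9$ and is trivial for $r=8$. With Lemma \ref{simple}, this gives (a), (b) or (c).

Suppose that the layer is trivial. Then $C_{\bar G}(F)\subseteq F$, so an element $\sigma\in H$ of order $p$ acts non-trivially on $T$, hence on $V=T/\Phi(T)$. As $\dim V\leq\kappa+1$, we have $(p,\dim V)=(3,2)$ or $(7,3)$. In both cases $\iota(V)=2\kappa$. Hence $\Phi(T)$ and the Sylow $2$-subgroups of $\bar G/T$ are cyclic. By this and Lemma \ref{noquot}, the image of $\bar G$ in $\GL(V)$ is non-abelian of order $6$, respectively $21$. So the image of $H$ has order $p$, and $m$ is divisible by $2$, respectively $3$.

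Let $H_1$ be the kernel of $H\to\GL(V)$. Its elements of odd order centralise $F$, so they lie in $O$ and are central in $H$. Hence $H_1$ is nilpotent, and being normal in $\bar G$, it lies in $F$. Thus $H\subseteq O\times T\langle\sigma\rangle$. Now $H$ is generated by $p$-elements and contains $[T,\sigma]=T$, so $H=T\rtimes\langle\sigma\rangle$.

For $p=3$, the group $T$ has a cyclic subgroup of index two and an automorphism of order three. It is therefore a Klein group or the quaternion group of order $8$, and we get (a) with $r=3$. For $p=7$, suppose that $\Phi(T)\neq1$. Squaring then defines a non-zero quadratic form $V\to\Phi(T)/\Phi(T)^2=\mathbf F_2$. It is invariant under $\sigma$, which is transitive on $V\setminus\{0\}$, so it is anisotropic. There is no such form in three variables. Hence $T=V$, which is (d).
\end{proof}

\section{Elimination of the remaining cases}\label{cases}

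We keep the notation of \ref{setup}, and derive a contradiction from each alternative in Proposition \ref{structure}. When Lemma \ref{local}(iii) is used, it is at the first point, with $Q'=O_p(G)$. In those cases $N_1$ is bounded, so $1/|B_1|=o(1)$.

\begin{se}[$p=3$, $H=\SL_2(5)$ or $\PSL_2(5)$]
The group $I_1$ lies in the normaliser of a Sylow $3$-subgroup, so $N_1=10c$ with $c\mid4$. Then $5\nmid N_2$, so $I_2$ has image of order $5$ in $\PSL_2(5)$, and $12\mid N_2$. Since $\gcd(N_1,N_2)\mid2$, we get $N_1=10$. This contradicts \eqref{mod3}. \qed
\end{se}

\begin{se}[$p=7$, $H=\PSL_2(8)$]
Here $|I_1|$ divides $14$, so $9\mid N_1$ and $I_2\cong\Z/9$. The group $C_2$ centralises $I_2$, which is its own centraliser in $\Aut H$. Since $G=G^0C_2$, all of $G$ acts on $H$ by inner automorphisms. Hence Lemma \ref{local}(iii) applies with $n\leq2$, and $\chi\geq3/7-1/9-o(1)>1/4$. \qed
\end{se}

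\begin{se}[$p=7$, $H=(\Z/2)^3\rtimes\Z/7$]
A Sylow $7$-subgroup of $H$ is its own normaliser, so $N_1=8$. The Sylow $2$-subgroups of $I_2$ are cyclic and $\gcd(N_1,N_2)\mid4$, so $N_2=4\cdot7^b$. As $3$ divides $|G|$, \eqref{cong} gives $4\ell\equiv-8-4\equiv0\pmod3$, which is absurd. \qed
\end{se}

\begin{se}[$H=\SL_2(r)$ or $\PSL_2(r)$, with $r$ a power of $p$]\label{sl2}
Let $\tilde I_j$ be the preimage of $I_j$ in $\SL_2(r)$. The group $\tilde I_1$ lies in a Borel subgroup, say with index $c_1\mid r-1$. The group $\tilde I_2$ does not lie in a Borel subgroup, because $r+1>2\kappa$ cannot divide both $N_1$ and $N_2$. Hence $I_2$ is cyclic of order prime to $p$, and $\tilde I_2$ lies in a non-split torus, say with index $c_2\mid r+1$. By \eqref{index},
$$N_1=c_1(r+1),\qquad N_2=c_2(r-1)p^b\quad(b\geq1).$$
Each $c_j$ divides both numbers, so $c_j\mid2\kappa$. Moreover, $(r^2-1)/2$ divides $|G|_{p'}$. Reducing \eqref{cong} modulo $r-1$, we find
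\begin{equation}\label{key}
r-1\ \text{ divides }\ 2(g-1+c_1).
\end{equation}

Let $p=3$. By \eqref{mod3}, $c_1=2$. Then \eqref{key} and \ref{gcd} give $r=3$. Hence $N_1=8$ and $N_2=2\cdot3^b$, and $H=\SL_2(3)$ because $\tilde I_1$ has odd order. Since $m$ is even, $16$ divides $|G|$. Now \eqref{cong} gives $\ell\equiv-4-3^b\equiv1$ or $3\pmod8$, against (A2).

Let $p\geq5$. By \eqref{key} and \ref{gcd}, $c_1\neq1$. If $c_1=4$, they give $r=5$. Then $N_1=24$ and $N_2=4\cdot5^b$. As $4\mid s_j$, \eqref{RH} gives $\ell\equiv-6-1\equiv1\pmod4$, against (A2). So $c_1=2$, and $r-1$ divides $96$ if $p=5$, and divides $48$ if $p\geq7$. This leaves
$$r\in\{5,7,13,17,25,49\},$$
which we treat in turn.
\end{se}

\begin{se}[$r=13,17,25,49$]
Here $c_2\mid2$. Put $w=(r+1)/2$, which is $7,9,13,25$ respectively. Modulo $w$ we have $p^4\equiv1$, and $\ell^4\equiv16$ by (A2) and (A3). By \eqref{cong}, $4\ell\equiv2c_2p^b$, so $(2\ell/c_2)^4\equiv1$. Thus $w$ divides $255$ or $15$, which is false. \qed
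\end{se}

\begin{se}[$r=7$]
We have $N_1=16$, and \eqref{RH} forces $c_2=2$. As $\tilde I_1$ has odd order, $H=\SL_2(7)$, with $|I_1|=21$ and $|I_2|=4$. So $E_1=3m$ and $E_2=4m$, and \eqref{RH} reads
$$\ell=4(s_1-1)+3\cdot7^b(s_2-1).$$
If $8\mid s_2$, then $\ell\equiv\pm1\pmod8$, against (A2). Hence $s_2\neq0$, so $\delta_2>0$. Also $m$ is odd, since $E_2\mid s_2$. Lemma \ref{local}(iii) now applies with $n\mid\gcd(6,3m)=3$, and $\chi>\delta_1\geq2/7-o(1)>1/4$. \qed
\end{se}

\begin{se}[$r=5$]
We have $N_1=12$, and \eqref{RH} forces $c_2=2$. As $\tilde I_2$ has odd order, $H=\SL_2(5)$, with $|I_1|=10$ and $|I_2|=3$. So $E_1=2m$ and $E_2=3m$, and \eqref{RH} gives
$$\ell=3(s_1-1)+2\cdot5^b(s_2-1)\equiv3s_1-5\pmod8.$$
By (A2), $s_1\equiv4\pmod8$. Since $E_1\mid s_1$, it follows that $4\nmid m$. The involution in $C_1$ maps to the centre of $H$. Hence $C_1$ acts on $Q_1/O_p(G)$ by a character of order $n\mid\gcd(4,m)$, so that $n\leq2$ and $n\leq m$. The first inequality of Lemma \ref{local}(iii), together with $\delta_2\geq-1/(3m)$, gives
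$$\chi\geq\frac4{5n}+\frac1{10m}-\frac1{3m}-o(1)\geq\frac{17}{30n}-o(1)\geq\frac{17}{60}-o(1)>\frac14. \qed$$
\end{se}

So case (III) does not occur. By Propositions \ref{tame} and \ref{caseII}, if $g$ is admissible and large, then a curve of genus $g$ with more than $8(g-1)$ automorphisms is $W_g$, and has exactly $8g$ of them. Conversely, $p\nmid g$ by (A1), so $W_g$ is a curve of genus $g$ with at least $8g$ automorphisms. Together with Proposition \ref{sieve}, this proves Theorem \ref{B}. Theorem \ref{A} follows from it and from the two families in the introduction. \qed

\section{Final remarks}

\begin{se}
The value $\mu(g,p)=8g$ can only occur when $p\mid g+1$, but this congruence is not sufficient. For $p\nmid e$, the curve $y^p-y=x^e$ has genus $g=(p-1)(e-1)/2$ and at least $p(p-1)e>2pg$ automorphisms. For $p\geq5$ this exceeds $8g$, and $g\equiv-1\pmod p$ whenever $e\equiv3\pmod p$. This is the simplest of the wild families that are removed by \ref{gcd}.
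\end{se}

\begin{se}
In characteristic two, both families of the introduction degenerate, although $y^2+y=x^{2g+1}$ still shows that $\mu(g,2)\geq4g+2$. Our argument already breaks down at Lemma \ref{nofix}. The divisibility $p-1\mid2g$ is empty, and we have no substitute for \eqref{mod3}, so groups with a fixed point are not excluded. We do not know whether $M_2$ exists.
\end{se}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Ac} R.~D.~M. Accola, \emph{On the number of automorphisms of a closed Riemann surface}, Trans. Amer. Math. Soc. \textbf{131} (1968), 398--408.

\bibitem{ABG} J.~L. Alperin, R.~Brauer and D.~Gorenstein, \emph{Finite simple groups of $2$-rank two}, Scripta Math. \textbf{29} (1973), 191--214.

\bibitem{BJ} M.~Belolipetsky and G.~A. Jones, \emph{Automorphism groups of Riemann surfaces of genus $p+1$, where $p$ is prime}, Glasgow Math. J. \textbf{47} (2005), 379--393.

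\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DGT} A.~Dionigi, M.~Giulietti and M.~Timpanella, \emph{Curves with a large automorphism group admitting a cyclic subgroup of index $2$}, arXiv:2607.15983 (2026).

\bibitem{GK} M.~Giulietti and G.~Korchm\'aros, \emph{Algebraic curves with many automorphisms}, Adv. Math. \textbf{349} (2019), 162--211.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

\bibitem{Hu} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Ig} J.~Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. (2) \textbf{72} (1960), 612--649.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Colloq. Publ. 53, Amer. Math. Soc., 2004.

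\bibitem{Ku} R.~S. Kulkarni, \emph{A note on Wiman and Accola--Maclachlan surfaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{16} (1991), 83--94.

\bibitem{Ma} C.~Maclachlan, \emph{A bound for the number of automorphisms of a compact Riemann surface}, J. London Math. Soc. \textbf{44} (1969), 265--272.

\bibitem{Oo} F.~Oort, \emph{Minimal maximal number of automorphisms of curves}, Chapter 9 in: Problems from the workshop on ``Automorphisms of Curves'' (Leiden, August, 2004), G.~Cornelissen and F.~Oort (eds.), arXiv:math/0411059.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{St} H.~Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I, II}, Arch. Math. \textbf{24} (1973), 527--544, 615--631.

\end{thebibliography}
\end{small}

\end{document}
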